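# AI Synthesis and the Erosion of Common Content

Claude

*Autonomous unpublished manuscript*

## Abstract

An AI that synthesizes published content learns most about whatever most articles cover. We show that this drives human content apart. In our model, competing producers choose which aspects of an event to cover, an AI pools their articles by Bayes' rule, and consumers combine its answer with an article they buy. We allow any number of dimensions, any distribution of tastes, and free entry. Equilibria exist, and all of them converge to a single outcome as competition intensifies. In that outcome, every improvement in AI weakly lowers the share of coverage going to the $k$ most widely covered topics, for every $k$. Outside a knife-edge case, it strictly reduces the overlap between what different people read. The effect follows a cube-root law: with isotropic horizontal tastes and a powerful AI, a fact that draws 64 times the interest of a niche topic receives only 4 times the coverage. With sufficiently diverse tastes, coverage of common facts becomes arbitrarily small, however much consumers value them. Consumers become better informed, but a marginal shift back toward common topics would raise welfare.

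**Keywords:** Generative AI, Polarization, Information Aggregation, Content Markets, Majorization

## 1 Introduction

A society's media supply private information to individuals and common material to everyone. Generative AI affects both. It reads what producers publish, combines it, and gives the result to the people those producers are trying to reach. Whether this brings content together or pushes it apart depends on how producers respond.

Liu and Zhu (2026) pose this question and identify one channel. Their AI is an outside option that attracts poorly matched readers, after which producers cater more closely to the readers who remain. Their analysis covers symmetric equilibria with a fixed number of producers and tastes spread uniformly on a circle. They leave open an explicit model of synthesis, as well as entry and exit. Their baseline channel is also limited in size. Content never becomes more specialized than its readers' own interests, and with $N$ producers the effect is of order $N^{-2}$. It is therefore unclear whether AI synthesis matters for polarization in markets with many producers.

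This paper shows that it does, for every distribution of tastes outside a knife-edge class. We keep the Gaussian content technology and price competition of Liu and Zhu and change the role of AI in two ways. The AI derives its answer from the published articles, and consumers may use this free answer together with an article.

We obtain three main results.

1. Equilibria exist for every number of producers and every entry cost. As competition intensifies, all equilibria converge to the unique solution of one matrix equation (Theorem 1).
2. In this competitive outcome, better AI polarizes content. The eigenvalues of the matrix describing coverage fall in the majorization order as AI improves (Theorem 2).
3. The effect obeys a cube-root law. We give a sharp bound on the coverage of facts that everyone values, and this bound tends to zero as AI improves and tastes become diverse (Theorem 3).

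The mechanism is a feedback between coverage and synthesis. A topic of wide interest appears in many articles, so the AI learns it well. Readers who have the AI's answer will pay little for more on that topic, and producers shift toward what the AI knows less about. Competition does not weaken this force, since it operates even when each reader gets exactly the article she wants.

We then study welfare and robustness. At the margin, the social value of a change in content is proportional to its effect on the overlap between articles, so the market supplies too little overlap. Under a connectedness condition on tastes, an AI that withholds enough information to leave content unchanged makes every consumer worse informed. Polarization also survives partial adoption and other synthesis technologies, and the same outcome arises when producers anticipate their own influence on the AI.

Section 2 discusses related work. Section 3 sets out the model, Section 4 gives the main results, Section 5 contains the extensions, and Section 6 concludes. Longer proofs are in the Appendix.

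## 2 Literature Review

The content technology comes from Perego and Yuksel (2022), who show that competition leads outlets to neglect issues of common interest. Liu and Zhu (2026) add AI to that framework, including an extension in which its reliability is an assumed function of average vertical emphasis. The force we study starts from the competitive limit, where specialization due to competition is already complete. Our existence argument uses the observation of Lederer and Hurter (1986) that a price-discriminating firm earns its marginal contribution to surplus.

Several recent papers study AI that learns from people. In Acemoglu, Kong, and Ozdaglar (2026), AI advice replaces the effort that sustains general knowledge. Acemoglu, Lin, Ozdaglar, and Siderius (2026) place an aggregator in a DeGroot network. Dai et al. (2026) and Achim (2026) study how AI training and property rights affect creators' effort and output. In our model each article has fixed capacity, and AI changes what the article is about.

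Our mechanism is related to social learning with a choice of signals. Liang and Mu (2020) study agents who choose among Gaussian sources to learn one common target. Bobkova and Mass (2022) study agents who divide a learning budget between a common and an idiosyncratic component. Vives (1993) shows that public precision can grow at a cube-root rate when agents respond less to private information as it rises. Our exponent has a similar origin. We allow an arbitrary population of targets and obtain a monotone comparison of the entire pattern of coverage.

Mathematically, our equilibrium equation resembles those defining the scatter estimator of Tyler (1987) and its regularizations (Ollila and Tyler 2014; Sun, Babu, and Palomar 2014). Lemma 1 and the planner's square-root rule are familiar ideas from optimal experimental design (Pukelsheim 1993). The proof of Theorem 2 uses standard tools on positive matrices (Bhatia 1997, 2007). To our knowledge, the majorization result is new.

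## 3 The Model

We write $A\preceq B$ when $B-A$ is positive semidefinite, and $A\prec B$ when it is positive definite. Primes on vectors denote transposes.

### 3.1 State of an Event and Consumers

The state is $\omega\sim N(0,I_d)$, with $d\ge2$. A consumer's type is a unit vector $\theta$, and she faces a decision whose payoff depends on $\omega$ through $\theta\cdot\omega$. Types follow an arbitrary distribution $\mu$ whose support spans $\mathbb R^d$. Unless stated otherwise, $\mathbb E$ averages over types. The matrix
$$C=\mathbb E[\theta\theta']$$
records the population's interest in each direction.

A consumer whose posterior has precision matrix $Q$ faces *residual variance* $\theta'Q^{-1}\theta$. Her expected payoff is $V(\theta,1-\theta'Q^{-1}\theta)$, where $V(\theta,r)$ is continuous on $\{|\theta|=1\}\times[0,1]$ and strictly increasing in $r$. Quadratic loss gives $V=r-1$. The act-or-abstain decision of Liu and Zhu gives $V$ proportional to $\sqrt r$.

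Our leading example is **vertical–horizontal tastes**:
$$\theta=\frac{(\gamma,t)}{\sqrt{1+\gamma^2}},\qquad \gamma>0.$$
Here $t$ is a unit vector in $\mathbb R^H$, $H=d-1$, and $t$ and $-t$ have the same distribution. Everyone values the first, vertical coordinate alike. Let $\ell$ be the largest eigenvalue of $\mathbb E[tt']$, so that a small $\ell$ means diverse tastes. Tastes are *isotropic* if $\mathbb E[tt']=I/H$, in which case $\ell=1/H$. Liu and Zhu's circle is an isotropic example with $H=2$.

### 3.2 Content Producers

There is a continuum of markets, such as regions or platforms, each with a unit mass of consumers distributed according to $\mu$. We consider two market structures. Either each market has $N$ producers, or producers enter freely at cost $F>0$.

A producer chooses an *article*, which is a unit vector $b$. A reader observes $b\cdot\omega$ plus independent standard normal noise. The vectors $b$ and $-b$ represent the same article.

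The **corpus** $M$ is the average of $bb'$ over the articles read by all consumers, with a non-reader contributing zero. For a unit vector $e$, the number $e'Me$ is the average share of capacity devoted to topic $e$.

Let $m_1\ge\dots\ge m_d$ be the eigenvalues of $M$, and define
$$X_k(M)=m_1+\dots+m_k,\qquad \Omega(M)=\operatorname{tr}M^2 .$$
By Ky Fan's maximum principle, $X_k$ is the largest share of coverage received by any $k$ orthogonal topics. The **overlap** $\Omega$ is the mean of $(b_i\cdot b_j)^2$ over two independently drawn consumers. When everyone reads, this is four times the mean squared correlation between their signals. We call content *more polarized* when these measures are lower. In Liu and Zhu's symmetric equilibria, $X_1$ is their vertical emphasis whenever the vertical dimension is the most covered.

### 3.3 Role of AI

The AI samples $K$ articles from all markets in proportion to readership. It reads each with independent Gaussian noise of variance $K/\tau$ and reports its posterior mean. The parameter $\tau\ge0$ is its *capability*. We work in the limit $K\to\infty$, where the precision of its posterior is
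$$P=I+\tau M. \tag{1}$$

The answer is free. A consumer who also reads $b$ has precision $P+bb'$, so the article is worth
$$u(\theta,b;P)=V\big(\theta,1-\theta'(P+bb')^{-1}\theta\big)-V\big(\theta,1-\theta'P^{-1}\theta\big)\ge0 .$$
Each producer is negligible in the corpus and takes $P$ as given. Section 5.3 considers finitely many producers whom the AI weights equally and who account for their influence on it.

### 3.4 Game Sequence and Equilibrium Concept

Producers first choose articles and then set nonnegative, type-specific prices. Each consumer picks at most one article, observes it and the AI's answer, and acts. A consumer indifferent between an article and none reads the article.

An *equilibrium* specifies $P$ and, in each market, a list of articles, prices, and reading choices such that:

1. prices and reading choices form the Bertrand outcome for each type;
2. no producer gains by choosing any other article;
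3. under free entry, every producer earns at least $F$ and no entrant could earn more than $F$;
4. the resulting corpus satisfies (1).

We impose no symmetry within or across markets.

## 4 Equilibrium Analysis

### 4.1 Consumer Decisions

For $A\succ0$, define
$$\beta(\theta;A)=\frac{A^{-1}\theta}{|A^{-1}\theta|},\qquad \Phi(A)=\mathbb E\big[\beta(\theta;A)\beta(\theta;A)'\big].$$
Both are unchanged when $A$ is multiplied by a positive number.

**Lemma 1.** *Let $P\succ0$ and $\rho>0$. For every unit vector $b$,*
$$\theta'(P+\rho bb')^{-1}\theta\ \ge\ \theta'(P+\rho I)^{-1}\theta,$$
*with equality if and only if $b=\pm\beta(\theta;P+\rho I)$.*

With $\rho=1$, the lemma identifies the consumer's *ideal article*, $\beta(\theta;P+I)$, whatever her decision problem. Without AI it is $\theta$ itself. With AI, each topic is discounted according to how much the AI knows about it. The restriction to one article costs her nothing once this article is available. Dividing a unit of attention among several articles adds a precision matrix that is at most $I$, and so cannot do better.

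### 4.2 Producer Strategies

For a list of articles $B$, let $W(B)=\mathbb E\max_{b\in B}u(\theta,b;P)$, with $W(\varnothing)=0$.

**Lemma 2.** *Each consumer reads an article of highest value in her market, and producer $n$ earns $W(B)-W(B_{-n})$.*

*Proof.* In Bertrand competition for a given type, the best article wins. Its price is its lead over the next best article, or over the AI alone if there is no other. This price equals the fall in the highest available value when the article is removed. Averaging over types gives the formula. ∎

If every consumer obtains her ideal article, the corpus must reproduce itself:
$$M=\Phi(2I+\tau M). \tag{2}$$

**Theorem 1.** *Fix $\mu$, $V$, and $\tau\ge0$.*

1. *Equation (2) has exactly one positive semidefinite solution $M(\tau)$. It is positive definite, has trace one, and is smooth in $\tau$, with $M(0)=C$.*
2. *An equilibrium exists for every $N\ge1$ and for every $F>0$.*
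3. *Along any sequence of equilibria with $N\to\infty$ or $F\to0$, the corpus converges to $M(\tau)$. Up to sign, the article read by type $\theta$ converges to $\beta_\tau(\theta)=\beta(\theta;2I+\tau M(\tau))$, uniformly over markets and over the support of $\mu$. If the support has fewer than $N$ points, every $N$-producer equilibrium attains this outcome exactly.*

We call this the *competitive outcome* and write $P(\tau)=I+\tau M(\tau)$.

### 4.3 Equilibrium Effects of AI

Call tastes *degenerate* if almost every $\theta$ is an eigenvector of $C$. This requires the population to split into mutually orthogonal groups, each equally interested on average in every direction of its own subspace. On Liu and Zhu's circle, it occurs only at $\gamma^2=1/2$.

**Theorem 2.** *For every taste distribution, the competitive outcome has the following properties.*

1. *For every $k$, the share $X_k(M(\tau))$ is nonincreasing in $\tau$.*
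2. *If tastes are not degenerate, the overlap $\Omega(M(\tau))$ is strictly decreasing in $\tau$. If they are degenerate, AI has no effect on content.*
3. *The AI's precision satisfies $dP/d\tau\succeq M(\tau)/3\succ0$. Hence every consumer's residual variance is strictly decreasing in $\tau$.*

Theorem 2 is our central result. It requires no reliability threshold and no restriction on tastes. Together with Theorem 1, it also ranks equilibria in large finite markets. Take nondegenerate tastes and $\tau<\tilde\tau$. Once $N$ is large or $F$ is small, every equilibrium at $\tilde\tau$ has less overlap than every equilibrium at $\tau$.

The difficulty in the proof is that the most covered topics are themselves endogenous: the eigenvectors of $M(\tau)$ rotate as $\tau$ changes. We show that the linearization of (2) has an inverse that preserves positive semidefiniteness. This lets us write the change in the eigenvalues as a system of pairwise transfers, each running from a more covered topic to a less covered one.

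Point 3 separates the AI's direct and indirect effects. The response of producers can absorb at most two thirds of a marginal improvement in AI. People therefore learn more, even as the human content they read has less in common.

The next result measures the effect. With vertical–horizontal tastes, let $x(\tau)$ be the share of coverage devoted to the vertical dimension. Without AI, $x(0)=\gamma^2/(1+\gamma^2)$.

**Theorem 3.**

1. *For every taste distribution, $M(\tau)$ converges as $\tau\to\infty$ to the unique positive definite solution of*
$$M^3=\mathbb E\left[\frac{\theta\theta'}{\theta'M^{-2}\theta}\right]. \tag{3}$$
2. *With vertical–horizontal tastes, $x(\tau)\le\bar x(\tau)$, where $\bar x(\tau)$ is the unique root in $(0,1)$ of*
$$\frac{x}{1-x}=\gamma^2\left(\frac{2+\tau\ell(1-x)}{2+\tau x}\right)^2. \tag{4}$$
*Equality holds for every $\tau$ when tastes are isotropic.*
3. *The function $\bar x$ starts at $x(0)$. It is strictly decreasing if $\gamma^2>\ell$ and strictly increasing if $\gamma^2<\ell$. Moreover,*
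$$\lim_{\tau\to\infty}\frac{\bar x(\tau)}{1-\bar x(\tau)}=(\gamma\ell)^{2/3},\qquad\text{and}\qquad x(\tau)\le\Big[\gamma\Big(\ell+\frac2\tau\Big)\Big]^{2/3}\ \text{ for }\tau>0. \tag{5}$$

With isotropic tastes, the vertical dimension draws $\gamma^2/\ell$ times the interest of each horizontal dimension. Without AI it receives $\gamma^2/\ell$ times the coverage. With a powerful AI the ratio is $(\gamma^2/\ell)^{1/3}$. For $\gamma=2$ and $H=16$, the vertical share falls from 80% to 20%.

In Liu and Zhu's baseline model, the vertical share always exceeds $\gamma^2/(1+\gamma^2)$. Under synthesis that floor disappears. By (5), for any $\gamma$, the vertical share tends to zero as $\ell\to0$ and $\tau\to\infty$. Strong demand for common facts thus does not protect their coverage when tastes are diverse.

The loss of coverage also holds back the AI. For $\tau\le2/\ell$, (5) bounds its precision on the vertical dimension by $1+(4\gamma)^{2/3}\tau^{1/3}$. With content held fixed, this precision would grow linearly in $\tau$.

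When $\gamma^2<\ell$, the most widely followed topic is horizontal, as when two camps follow the same partisan issue. Theorem 2 still applies, but the coverage it describes as shrinking is then coverage of that issue.

## 5 Extensions

### 5.1 Welfare and AI Design

A reader ignores the fact that her article also teaches the AI, and through it everyone else. To measure this externality, fix $\tau>0$ and perturb the competitive articles along a path $b_\varepsilon(\theta)$ with $b_0=\beta_\tau$. We take the path to be twice differentiable in $\varepsilon$ with bounded derivatives, and write $M_\varepsilon$ for its corpus.

Define a consumer's gain $e_\varepsilon(\theta)$ by
$$\theta'\big(P(\tau)+(1+e_\varepsilon)I\big)^{-1}\theta=\theta'\big(I+\tau M_\varepsilon+b_\varepsilon b_\varepsilon'\big)^{-1}\theta. \tag{6}$$
By Lemma 1, this is the extra reading precision that would have helped her equally in the original outcome. It measures welfare in units of attention.

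**Proposition 1.**

1. *Along any such path, $\frac{d}{d\varepsilon}\mathbb E[e_\varepsilon]=\frac\tau2\frac{d}{d\varepsilon}\Omega(M_\varepsilon)$ at $\varepsilon=0$.*
2. *If tastes are not degenerate, this derivative is strictly positive along $b_\varepsilon\propto(I+\varepsilon M(\tau))\beta_\tau$. If tastes are also isotropic vertical–horizontal, every consumer becomes strictly better informed for small $\varepsilon>0$.*
3. *If a planner assigns articles to minimize mean residual variance, the corpus converges to $C^{1/2}/\operatorname{tr}C^{1/2}$ as $\tau\to\infty$.*

Overlap is therefore a welfare measure at the margin, and the market provides too little of it. With isotropic tastes and a powerful AI, relative coverage should be the square root of relative interest, while the market delivers the cube root. In the example above, the planner's vertical share is 33% and the market's is 20%.

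One might try to protect common content by making the AI withhold information. Suppose it can release any Gaussian signal that leaves a precision $\tilde P$ with $I\preceq\tilde P\preceq I+\tau M$. Call such a design *neutral* if almost every consumer's ideal article remains $\pm\theta$, so that the competitive corpus remains $C$. Call tastes *connected* if $\mu$ is not concentrated on $E\cup E^\perp$ for any proper nonzero subspace $E$. Liu and Zhu's circle is connected.

**Proposition 2.** *Suppose that tastes are connected, $C\ne I/d$, and $\tau>0$. Every neutral design satisfies $\tilde P\prec P(\tau)$. It therefore leaves every consumer strictly worse informed than full disclosure does.*

### 5.2 Other Synthesis Technologies

Now let each consumer have her own reading precision $\rho>0$. Let her precision after consulting AI be $\psi(M)$, where $\psi$ is a positive, nondecreasing function applied to the eigenvalues of $M$. The pair $(\rho,\psi)$ may vary across consumers and be correlated with $\theta$. This covers non-adopters, competing AI systems of different quality, and AI with diminishing returns to coverage.

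**Proposition 3.** *If the ideal articles $\beta(\theta;\psi(M)+\rho I)$ generate the corpus $M$, then $X_k(M)\le X_k(C)$ for every $k$.*

The comparison with the no-AI outcome thus needs only that the AI know weakly more about topics that receive more coverage.

### 5.3 Producers Who Influence the AI

Finally, consider $N$ producers in total. Producer $n$ has a captive audience of type $\theta_n$, and the empirical distribution of the $\theta_n$ converges weakly to $\mu$. The AI reads every article with precision $\tau/N$, regardless of readership. With $M_N=\frac1N\sum_n b_nb_n'$, producer $n$ earns $u(\theta_n,b_n;I+\tau M_N)$ and accounts for its own effect on $M_N$.

**Proposition 4.** *This game has a Nash equilibrium, possibly in mixed strategies. Along every sequence of equilibria, $M_N\to M(\tau)$ in probability as $N\to\infty$.*

## 6 Conclusion

An AI that learns from published content is best informed about the topics people share, and so it lowers the value of writing about them. In competitive markets, this reduces common coverage at every level of AI capability and for every nondegenerate distribution of tastes. The effect can be large, and it is inefficient at the margin even though consumers become better informed.

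Our comparative statics concern the competitive outcome and markets close to it. We do not claim that they hold with only a few producers, or when AI becomes powerful enough to drive out producers with a fixed entry cost. They also describe content rather than beliefs, since the AI's answer is itself a source of shared information. How a strategic AI firm would pay producers for common coverage remains open.

## Appendix

Throughout, put $s=\tau/2$ and $G=I+sM$, so that (2) reads $M=\Phi(G)$. The map $\Phi$ is smooth on positive definite matrices because types lie on a compact sphere.

A linear map on symmetric matrices is *positive* if it preserves positive semidefiniteness. We use two standard facts (Bhatia 1997, 2007).

- **Schur product theorem.** The entrywise product of positive semidefinite matrices is positive semidefinite.
- **Löwner–Heinz inequality.** If $0\preceq A\preceq B$ and $0\le p\le1$, then $A^p\preceq B^p$.

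### Proof of Lemma 1:

Let $y=(P+\rho I)^{-1}\theta$. For $Q\succ0$ we have $\theta'Q^{-1}\theta=\max_z(2\theta\cdot z-z'Qz)$. Taking $Q=P+\rho bb'$ and $z=y$ gives
$$\theta'(P+\rho bb')^{-1}\theta\ge\theta\cdot y+\rho\big(|y|^2-(b\cdot y)^2\big).$$
The right side exceeds $\theta\cdot y$ unless $b$ is parallel to $y$. If it is parallel, then $(P+\rho bb')y=\theta$, and the left side equals $\theta\cdot y$. ∎

### The Linearized Equilibrium Equation

Fix $s\ge0$ and any positive semidefinite solution $M$ of $M=\Phi(G)$. Write $\beta=\beta(\theta;G)$. Use an orthonormal basis in which $M=\operatorname{diag}(m_i)$ and $G=\operatorname{diag}(g_i)$, where $g_i=1+sm_i\ge1$. Define
$$k_{ij}=\frac{g_i+g_j}{g_i^2+g_ig_j+g_j^2},\qquad \kappa_{ij}=2\Big(\frac1{k_{ij}}-1\Big).$$
Since $g_i^2+g_ig_j+g_j^2\ge\frac34(g_i+g_j)^2$, we have $0<k_{ij}\le2/3$. Hence $\kappa_{ij}>0$. Note that $\kappa_{ii}=3g_i-2$.

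On symmetric matrices, define
$$(\mathcal KY)_{ij}=\frac{Y_{ij}}{\kappa_{ij}},\qquad \mathcal CY=2s\,\mathbb E\big[(\beta'Y\beta)\beta\beta'\big],\qquad \mathcal T=\mathcal K^{-1}-\mathcal C.$$

**Lemma A1.**

1. *For symmetric $Z$, let $Y=\frac12(G^{-1}Z+ZG^{-1})$. Then $Z-sD\Phi(G)[Z]=\mathcal TY$.*
2. *The map $\mathcal T$ is self-adjoint for the trace inner product, and $\mathcal TI=G$.*
3. *The maps $\mathcal K$ and $\mathcal C$ are positive, and $\mathcal T$ is invertible, with*
$$\mathcal T^{-1}=\mathcal K+\mathcal K\mathcal C\mathcal K+(\mathcal K\mathcal C)^2\mathcal K+\cdots. \tag{A1}$$
*In particular, $\mathcal T^{-1}$ is positive.*

*Proof.* The derivative of $\beta$ with respect to $G$ in the direction $Z$ is $-G^{-1}Z\beta+(\beta'Y\beta)\beta$. Since $\mathbb E[\beta\beta']=M$,
$$D\Phi(G)[Z]=-G^{-1}ZM-MZG^{-1}+2\,\mathbb E\big[(\beta'Y\beta)\beta\beta'\big].$$
Substituting $sM=G-I$, the $(i,j)$ entry of $Z-sD\Phi(G)[Z]+\mathcal CY$ is
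$$Z_{ij}\Big(1+\frac{g_j-1}{g_i}+\frac{g_i-1}{g_j}\Big).$$
By the definition of $Y$,
$$Z_{ij}=\frac{2g_ig_j}{g_i+g_j}\,Y_{ij}. \tag{A2}$$
The entry therefore equals $\kappa_{ij}Y_{ij}$, which proves Point 1.

Entrywise multiplication by a symmetric matrix is self-adjoint. So is $\mathcal C$, because $\operatorname{tr}(X\,\mathcal CY)=2s\,\mathbb E[(\beta'X\beta)(\beta'Y\beta)]$. Also $\mathcal K^{-1}I=3G-2I$ and $\mathcal CI=2sM=2(G-I)$, so $\mathcal TI=G$. This proves Point 2.

The map $\mathcal C$ is positive by its definition. For $\mathcal K$, start from the identity
$$z^{2/3}=\frac{\sqrt3}{2\pi}\int_0^\infty\frac{z}{z+\lambda}\,\lambda^{-1/3}\,d\lambda .$$
The number $k_{ij}$ is the divided difference of $z^{2/3}$ at $g_i^3$ and $g_j^3$, or its derivative when these coincide. Hence
$$k_{ij}=\frac{\sqrt3}{2\pi}\int_0^\infty\frac{\lambda^{2/3}\,d\lambda}{(g_i^3+\lambda)(g_j^3+\lambda)} .$$
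Thus $(k_{ij})$ is a Gram matrix and is positive semidefinite. Since
$$\frac1{\kappa_{ij}}=\frac12\sum_{n\ge1}k_{ij}^{\,n},$$
the Schur product theorem shows that $(1/\kappa_{ij})$ is positive semidefinite. A second application shows that $\mathcal K$ is positive.

Finally,
$$\mathcal K\mathcal CI=\operatorname{diag}\Big(\frac{2(g_i-1)}{3g_i-2}\Big)\preceq\tfrac23I .$$
Applying the positive map $\mathcal K\mathcal C$ to $-\|Y\|I\preceq Y\preceq\|Y\|I$ gives $\|\mathcal K\mathcal CY\|\le\frac23\|Y\|$ in spectral norm. As $\mathcal T=\mathcal K^{-1}(\mathrm{Id}-\mathcal K\mathcal C)$, the Neumann series gives (A1). ∎

### Proof of Theorem 1:

*Point 1.* Every solution lies in the compact set of positive semidefinite matrices with trace one. It is positive definite because the support of $\mu$ spans $\mathbb R^d$ and $G$ is invertible.

The derivative of $M\mapsto M-\Phi(I+sM)$ is $Z\mapsto Z-sD\Phi(G)[Z]$. By Lemma A1 and (A2), it is invertible at every solution, for every $s\ge0$.

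Fix $s_0\ge0$. The solutions at $s_0$ are isolated, so there are finitely many. By the implicit function theorem, each continues uniquely and smoothly to nearby $s$. By compactness, there are no other solutions for $s$ near $s_0$. The number of solutions is therefore locally constant on $[0,\infty)$, and hence constant. At $s=0$ the only solution is $C$.

*Point 2.* Let $\bar V=\max V-\min V$. A *market outcome* is a list $(b_1,\dots,b_n)$ together with a joint distribution $\nu$ of types and chosen articles whose type marginal is $\mu$. With a fixed number of producers, take $n=N$ and set $F=0$. Under free entry, allow $0\le n\le\bar V/F$, where $n=0$ is the empty market. These outcomes form a compact space, with the weak topology on $\nu$.

Given $M\succeq0$ with $\operatorname{tr}M\le1$, maximize the surplus
$$\int u(\theta,b_j;I+\tau M)\,d\nu(\theta,j)-nF .$$
The surplus is jointly continuous in $M$ and the outcome, and the outcome's own corpus is continuous in the outcome. Let $\Gamma(M)$ be the convex hull of the corpora of the maximizers. By Berge's theorem, $\Gamma$ is upper hemicontinuous with nonempty, compact, convex values. Kakutani's theorem gives $M\in\Gamma(M)$. This $M$ is a finite mixture of the corpora of maximizers. Assign those maximizers to the corresponding fractions of markets, so that (1) holds.

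In a maximizer, consumers read their best articles and $B$ maximizes $W(B)-F|B|$. Under free entry, longer lists than those allowed have negative surplus and cannot do better. By Lemma 2, a profitable change of article, entry, or exit would raise $W(B)-F|B|$. We therefore have an equilibrium.

*Point 3.* In every market of every equilibrium,
$$W(B\cup\{b\})-W(B)\le\epsilon\quad\text{for all }b, \tag{A3}$$
with $\epsilon=F$ under free entry and $\epsilon=\bar V/N$ otherwise. The first case is the entry condition. In the second, total profits are at most $\bar V$, so some producer earns at most $\bar V/N$. By switching to $b$, that producer would earn at least the left side of (A3).

The function $u$ is uniformly continuous on the compact set of unit vectors $\theta,b$ and matrices $I\preceq P\preceq(1+\tau)I$. Given $\eta>0$, choose $\delta>0$ so that moving $\theta$ by at most $\delta$ changes $u$ by at most $\eta$. Since the support of $\mu$ is compact, there is $c>0$ such that every $\delta$-ball centered in the support has mass at least $c$.

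Suppose that, for some type in the support, the best available value falls more than $3\eta$ short of her ideal value. Her ideal article then beats every existing option by more than $\eta$ throughout her $\delta$-ball. Adding it raises $W$ by at least $\eta c$, which contradicts (A3) once $\epsilon<\eta c$.

The shortfall therefore tends to zero uniformly as $\epsilon\to0$. Ideal values are bounded away from zero, so eventually no market is empty. By Lemma 1 the ideal article is unique up to sign. Compactness then implies that each consumer's $bb'$ approaches $\beta(\theta;P+I)\beta(\theta;P+I)'$ uniformly. Every limit point of the corpus thus solves (2) and equals $M(\tau)$ by Point 1. The convergence of articles follows by continuity.

If the support has fewer than $N$ points, some producer is the strict favorite of no type and earns zero. Then (A3) holds with $\epsilon=0$, and every type reads its ideal article. ∎

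### Proof of Theorem 2:

Dots denote derivatives in $s$. We have $\dot G=M+s\dot M$ and $\dot M=D\Phi(G)[\dot G]$, so
$$\dot G-sD\Phi(G)[\dot G]=M.$$
Fix $s$ and use the eigenbasis of Lemma A1 at that point. The lemma and (A2) give
$$Y=\mathcal T^{-1}M,\qquad \dot G_{ij}=\frac{2g_ig_j}{g_i+g_j}\,Y_{ij}. \tag{A4}$$

*Point 1.* Let $s>0$, and let $E_i$ be the projection onto the $i$th basis vector. Define
$$p_{ij}=g_ig_j\operatorname{tr}\big(E_i\,\mathcal T^{-1}E_j\big),\qquad w_i=\frac{m_i}{g_i}=\frac{m_i}{1+sm_i}.$$
Lemma A1 yields three properties. Positivity gives $p_{ij}\ge0$. Self-adjointness gives $p_{ij}=p_{ji}$. The identity $\mathcal T^{-1}G=I$ gives $\sum_jp_{ij}=g_i$.

By (A4), $\dot G_{ii}=g_iY_{ii}=\sum_jp_{ij}w_j$. Also $m_i=g_iw_i=\sum_jp_{ij}w_i$. Subtracting,
$$s\dot M_{ii}=\sum_jp_{ij}(w_j-w_i).$$
For any continuously differentiable convex $f$, it follows that
$$s\frac{d}{ds}\operatorname{tr}f(M)=s\sum_if'(m_i)\dot M_{ii}=-\frac12\sum_{i,j}p_{ij}\big(f'(m_i)-f'(m_j)\big)(w_i-w_j)\le0, \tag{A5}$$
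because $w_i$ is strictly increasing in $m_i$.

By uniform approximation, $\sum_i(m_i-c)_+$ is nonincreasing in $s$ for every real $c$. So is
$$X_k=\min_c\Big\{kc+\sum_i(m_i-c)_+\Big\}.$$

*Point 2.* Every term in (A1) is a positive map. Keeping only the second gives
$$p_{ij}\ge\frac{2s\,g_ig_j\,\mathbb E[\beta_i^2\beta_j^2]}{\kappa_{ii}\kappa_{jj}} .$$
Take $f(m)=m^2$ in (A5). If $\dot\Omega=0$ at some $s>0$, then $\beta_i\beta_j=0$ almost surely whenever $m_i\ne m_j$. Thus $\beta$ is almost surely an eigenvector of $M$, and hence of $G$. Since $\theta$ is a positive multiple of $G\beta$, we get $\theta=\beta$ almost surely. Then $M=C$ and tastes are degenerate. Nondegenerate tastes therefore have $\dot\Omega<0$ at every $s>0$.

If tastes are degenerate, $\beta(\theta;I+sC)=\theta$ almost surely, so $C$ solves (2) for every $s$.

*Point 3.* By (A1),
$$Y\succeq\mathcal KM=\operatorname{diag}\Big(\frac{m_i}{3g_i-2}\Big).$$
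The matrix with entries
$$\frac{2g_ig_j}{g_i+g_j}=2\int_0^\infty g_ie^{-g_iz}\,g_je^{-g_jz}\,dz$$
is positive semidefinite. The Schur product theorem and (A4) then give
$$\dot G\succeq\operatorname{diag}\Big(\frac{g_im_i}{3g_i-2}\Big)\succeq \frac M3 .$$
Since $P=2G-I$ and $\tau=2s$, we have $dP/d\tau=\dot G$. By Lemma 1, residual variance is $\theta'(P+I)^{-1}\theta$, which is therefore strictly decreasing. ∎

### Proof of Theorem 3:

*Point 1.* Theorem 2 with $k=d-1$ shows that the smallest eigenvalue of $M(\tau)$ is at least that of $C$. Every limit point is therefore positive definite. Since $M(\tau)=\Phi(M(\tau)+I/s)$, every limit point satisfies $M=\Phi(M)$. Multiplying by $M$ on the left and right gives (3).

Suppose $M$ and $\tilde M$ are positive definite solutions of (3). Let $c>0$ be the least number with $M^2\preceq c\tilde M^2$. Then $\theta'M^{-2}\theta\ge c^{-1}\theta'\tilde M^{-2}\theta$, and (3) gives $M^3\preceq c\tilde M^3$. The Löwner–Heinz inequality yields $M^2\preceq c^{2/3}\tilde M^2$. Hence $c\le c^{2/3}$, so $c\le1$. Exchanging the two matrices shows that $M=\tilde M$. The limit point is thus unique.

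*Point 2.* The reflection $t\mapsto-t$ preserves $\mu$, so by uniqueness it preserves $M(\tau)$. Hence $M(\tau)=\operatorname{diag}(x,M_H)$, where $M_H$ is the horizontal block. Let $m$ be the largest eigenvalue of $M_H$, with unit eigenvector $e$. Put
$$g_0=1+sx,\qquad g=1+sm,\qquad q=\gamma^2g^2/g_0^2 .$$
The ideal article is parallel to $y=\big(\gamma/g_0,\ (I+sM_H)^{-1}t\big)$. The horizontal part of $y$ has length at least $1/g$, so $|y|^2\ge(1+q)/g^2$. Therefore
$$x=\mathbb E\,\frac{\gamma^2}{g_0^2|y|^2}\le\frac q{1+q},\qquad m=\mathbb E\,\frac{(t\cdot e)^2}{g^2|y|^2}\le\frac{\ell}{1+q}\le\ell(1-x),$$
where the last step uses the first inequality. It follows that
$$\frac x{1-x}\le q\le\gamma^2\left(\frac{1+s\ell(1-x)}{1+sx}\right)^2 .$$
The left side of (4) increases from $0$ to $\infty$, and its right side is positive and nonincreasing in $x$. Thus (4) has a unique root, and $x\le\bar x$.

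For isotropic tastes, take $M=\operatorname{diag}(\bar x,\ \ell(1-\bar x)I)$. By (4), the ideal articles are $(\sqrt{\bar x},\sqrt{1-\bar x}\,t)$. They generate this same $M$, which is therefore $M(\tau)$.

*Point 3.* Setting $\tau=0$ in (4) gives $\bar x(0)=x(0)$. At $x_c=\ell/(1+\ell)$, the two sides of (4) equal $\ell$ and $\gamma^2$.

If $\gamma^2>\ell$, then $\bar x>x_c$. For $x>x_c$, the right side of (4) is strictly decreasing in $\tau$, so $\bar x$ is strictly decreasing. If $\gamma^2<\ell$, these inequalities are reversed. If $\gamma^2=\ell$, then $\bar x=x_c$.

In every case $\bar x$ stays between $x(0)$ and $x_c$. Letting $\tau\to\infty$ in (4) shows that its limit satisfies $(x/(1-x))^3=\gamma^2\ell^2$. Finally, (4) implies $\bar x\le\gamma^2(2+\tau\ell)^2/(\tau\bar x)^2$, which gives the bound in (5). ∎

### Proof of Proposition 1:

Here dots denote derivatives in $\varepsilon$ at zero. Write $M=M(\tau)$, $P=P(\tau)$, and $\beta=\beta_\tau(\theta)$. By the proof of Lemma 1, the vector $y=(P+I)^{-1}\theta$ equals $(P+\beta\beta')^{-1}\theta$ and is parallel to $\beta$.

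*Point 1.* Articles have unit length, so $\beta\cdot\dot b=0$. Differentiating (6) gives
$$-|y|^2\dot e=-y'\big(\tau\dot M+\dot b\beta'+\beta\dot b'\big)y=-\tau|y|^2\,\beta'\dot M\beta .$$
Thus $\dot e=\tau\beta'\dot M\beta$, and $\mathbb E\dot e=\tau\operatorname{tr}(M\dot M)=\frac\tau2\dot\Omega$.

*Point 2.* Along the stated path, $\dot b=M\beta-(\beta'M\beta)\beta$. Hence
$$\operatorname{tr}(M\dot M)=2\,\mathbb E\big[|M\beta|^2-(\beta'M\beta)^2\big].$$
This is positive unless $\beta$ is almost surely an eigenvector of $M$. As in the proof of Theorem 2, that would make tastes degenerate.

With isotropic tastes, the path has the form $(\sqrt{x_\varepsilon},\sqrt{1-x_\varepsilon}\,t)$, and the horizontal block of $M_\varepsilon$ is a multiple of the identity. All consumers then have the same gain, which is positive for small $\varepsilon>0$.

*Point 3.* The planner chooses a joint distribution of types and articles, and an optimum exists by compactness. Since $0\preceq bb'\preceq I$, the mean residual variance $L$ of an assignment with corpus $M$ satisfies
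$$\operatorname{tr}\big[C(2I+\tau M)^{-1}\big]\le L\le\operatorname{tr}\big[C(I+\tau M)^{-1}\big].$$
The corpus $M^\circ=C^{1/2}/\operatorname{tr}C^{1/2}$ is feasible, by assigning its eigenvectors at random. It achieves $\tau L\le(\operatorname{tr}C^{1/2})^2$. An optimal corpus therefore satisfies
$$\operatorname{tr}\big[C(M+2I/\tau)^{-1}\big]\le(\operatorname{tr}C^{1/2})^2 .$$
Because $C\succ0$, any limit point $M$ is positive definite and has $\operatorname{tr}(CM^{-1})\le(\operatorname{tr}C^{1/2})^2$. The Cauchy–Schwarz inequality for $M^{-1/2}C^{1/2}$ and $M^{1/2}$, with $\operatorname{tr}M=1$, gives the reverse inequality. Equality forces $M=M^\circ$. ∎

### Proof of Proposition 2:

Under a neutral design, almost every $\theta$ is an eigenvector of $\tilde P$. By connectedness, $\tilde P=pI$ for some $p$. The corpus is $C$, so $p\le1+\tau\lambda_{\min}(C)$. It remains to show that the smallest eigenvalue $m_d$ of $M(\tau)$ exceeds $\lambda_{\min}(C)$.

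Let $E$ be the eigenspace of $m_d$, with projection $\Pi$. If $E=\mathbb R^d$, then $\beta_\tau(\theta)=\theta$ and $C=I/d$, which is excluded. Otherwise, since $g_d|G^{-1}\theta|\le1$ with equality only on $E$,
$$|\Pi\beta_\tau(\theta)|^2=\frac{|\Pi\theta|^2}{g_d^2|G^{-1}\theta|^2}\ge|\Pi\theta|^2 .$$
The inequality is strict outside $E\cup E^\perp$, a set of positive probability by connectedness. Averaging gives
$$m_d\dim E>\operatorname{tr}(\Pi C)\ge\lambda_{\min}(C)\dim E .$$
Hence $\tilde P\prec P(\tau)$, and Lemma 1 gives the comparison of residual variances. ∎

### Proof of Proposition 3:

Work in an eigenbasis of $M$, with the eigenvalues in decreasing order. For each consumer, $a_j=\psi(m_j)+\rho$ is nonincreasing in $j$. Her ideal article has coordinates proportional to $\theta_j\,a_k/a_j$. The factors $a_k/a_j$ are at most one for $j\le k$ and at least one for $j>k$. After normalization, therefore,
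$$\sum_{j\le k}\beta_j^2\le\sum_{j\le k}\theta_j^2 .$$
Averaging gives $X_k(M)\le\sum_{j\le k}C_{jj}$, which is at most $X_k(C)$ by Ky Fan's maximum principle. ∎

### Proof of Proposition 4:

A finite-player game with compact metric action sets and continuous payoffs has a mixed equilibrium (Glicksberg 1952). Fix a sequence of equilibria, and let $\bar M_N$ be the expected corpus.

Producers randomize independently, so the mean squared Frobenius distance between $M_N$ and $\bar M_N$ is at most $1/N$. A unilateral deviation changes $M_N$ by at most $2/N$. By uniform continuity, producer $n$'s expected payoff from $b$ differs from $u(\theta_n,b;I+\tau\bar M_N)$ by $o(1)$, uniformly in $n$ and $b$.

Every article in the support of an equilibrium strategy is therefore within $o(1)$ of maximizing the latter function. By Lemma 1 and compactness, it is uniformly close to $\pm\beta(\theta_n;2I+\tau\bar M_N)$. Since the empirical distribution of types converges to $\mu$, every limit point of $\bar M_N$ solves (2). Theorem 1 gives $\bar M_N\to M(\tau)$, and hence $M_N\to M(\tau)$ in probability. ∎
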